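\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\fr}{\mathfrak}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bb}{\mathbb}
\newcommand{\cal}{\mathcal}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Einstein metrics with unbounded curvature on $SU(n)/T$]
{Homogeneous Einstein metrics with unbounded curvature on $SU(n)/T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find two cones of invariant metrics on the flag manifolds of $SU(N)$ which are preserved by the Ricci flow. By a minimax argument in their intersection we prove that, if no block of the isotropy group exceeds a fixed small fraction of $N$, then each invariant K\"ahler--Einstein metric is accompanied by a non-K\"ahler one. On the full flag manifold $SU(n)/T$ the new metrics, normalized by $\Ric_g=g$, contain totally geodesic 2-spheres of curvature at least $cn^{\gamma}$, where $c,\gamma>0$ are absolute constants. Thus the Einstein equation on full flag manifolds admits no curvature estimate independent of the rank.
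\end{abstract}

\maketitle

\section*{Introduction}

A Riemannian metric $g$ is Einstein if $\Ric_g=\lambda g$ for a constant $\lambda$. For invariant metrics on a compact homogeneous space this is a system of algebraic equations, whose positive solutions are the critical points of the scalar curvature at fixed volume (\cite{WZ}, \cite{BWZ}). Flag manifolds are the basic test case. Each of their invariant complex structures carries a K\"ahler--Einstein metric, and one would like to know what the remaining solutions look like.

Complete answers are known in low rank. For instance, Arvanitoyeorgos, Chrysikos and Sakane \cite{ACS} showed that $G_2/T$ has exactly two non-K\"ahler invariant Einstein metrics. On $SU(5)/T$ and $SU(6)/T$ at least $12$ and $35$ isometry classes have been found by computer (\cite{GM}, \cite{BF}). In arbitrary rank, explicit solutions have been obtained by imposing invariance under a large subgroup of the Weyl group. Besides the normal metric, these include the metrics of Arvanitoyeorgos \cite{Arv} on $SU(n)/T$ and of Sakane \cite{Sak} on $SU(2m)/T$ whose parameters take only two values.

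A description of all solutions in all ranks would naturally begin with a priori estimates. In any fixed dimension, the curvature of a homogeneous metric with $\Ric_g=g$ is bounded, by a theorem of B\"ohm, Lafuente and Simon \cite{BLS}. On $SU(n)/T$ each root determines a totally geodesic round 2-sphere. For the K\"ahler--Einstein metric, and for the explicit metrics just mentioned, all these spheres have curvature at most $\lambda$, whatever the value of $n$ (see Section \ref{spheres}). In this paper we construct Einstein metrics of a different kind, and we show that they violate every bound of this type.

Let $M=SU(N)/S(U(n_1)\times\cdots\times U(n_s))$. An invariant metric on $M$ is given by positive numbers $x_{ij}=x_{ji}$ $(i\neq j)$, and an invariant complex structure by an ordering $\prec$ of the $s$ blocks. The metric is K\"ahler if and only if $x_{ik}=x_{ij}+x_{jk}$ whenever $i\prec j\prec k$. Our first result is the following:

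\medskip
{\sc Theorem A.} {\it There is an absolute constant $\ep_0>0$ with the following property. If $n_i\le\ep_0N$ for all $i$, then for every invariant complex structure $\prec$ the flag manifold $M$ admits a non-K\"ahler invariant Einstein metric such that
\[
x_{ij}+x_{jk}<x_{ik}\le\big(\sqrt{x_{ij}}+\sqrt{x_{jk}}\big)^2\qquad\text{for all }\ i\prec j\prec k .
\]
At equal volume, its scalar curvature exceeds that of the K\"ahler--Einstein metric of $\prec$. If the $n_i$ are pairwise distinct, this gives $s!/2$ pairwise non-homothetic non-K\"ahler Einstein metrics on $M$.}

\medskip
The theorem applies to $SU(n)/T$ for all large $n$, and there we can estimate the curvature of the new metrics. This is our main result.

\medskip
{\sc Theorem B.} {\it There are absolute constants $c,\gamma>0$ such that, for every sufficiently large $n$, the full flag manifold $SU(n)/T$ admits an invariant metric $g_n$ with $\Ric_{g_n}=g_n$ which contains a totally geodesic round 2-sphere of curvature at least $cn^{\gamma}$. In particular, as $n\to\infty$ the maximum of the sectional curvature of $g_n$ tends to infinity and its injectivity radius tends to zero.}

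\medskip
We know of no earlier sequence of Einstein flag manifolds with this behaviour. We do not classify the Einstein metrics on $SU(n)/T$, and we do not decide whether their number is finite, as conjectured in \cite{BWZ}. The constants above are not computed. In Remark \ref{wigner} we explain why we expect that $g_n$ is governed by Wigner's semicircle law.

The proofs rest on an identity for the numbers $x_{ik}-x_{ij}-x_{jk}$, which shows that the Ricci flow keeps them nonnegative. (For $SU(3)/T$ this only reflects the invariance of the K\"ahler locus, cf.\ \cite{GM2}.) At the K\"ahler--Einstein metric the identity becomes a discrete Schr\"odinger operator on triples of blocks. It is well known that this metric has $b_2(M)-1$ unstable K\"ahler directions (\cite{CHI}, and see \cite{LW} for the stability of flag manifolds). When there are many small blocks we find a further unstable direction, which points into the cone. Theorem A then follows with the help of the Palais--Smale condition of B\"ohm, Wang and Ziller \cite{BWZ}. For Theorem B we use the classical principle that a positive solution of a Schr\"odinger equation forces stability (cf.\ \cite{FS}). It implies that the new metrics cannot resemble the K\"ahler--Einstein metric on a long string of simple roots.

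In Section \ref{section1} we write down the Einstein equation. In Section \ref{section2} we introduce the two cones, and in Section \ref{section3} we study the linearized equation. Theorems A and B are proved in Sections \ref{section4} and \ref{section5}.

\section{Flag manifolds of $SU(N)$}\label{section1}

\subsection{The Ricci tensor of an invariant metric}
Let $M=G/K$, where $G=SU(N)$, $K=S(U(n_1)\times\cdots\times U(n_s))$, $N=n_1+\cdots+n_s$ and $s\ge3$. Let $Q$ be the negative of the Killing form. The isotropy representation is the sum of the pairwise inequivalent irreducible modules $\fr m_{ij}$ $(i<j)$, of dimension $2n_in_j$, formed by the off-diagonal blocks. Hence the invariant metrics are
\[
g=\sum_{i<j}x_{ij}\cdot Q|_{\fr m_{ij}},\qquad x_{ij}>0 .
\]
We identify $g$ with $x=(x_{ij})$, and we put $x_{ji}=x_{ij}$ and $x_{ii}=0$. The structure constant of $\fr m_{ij},\fr m_{jk},\fr m_{ik}$ is $n_in_jn_k/N$, and the standard formula (\cite{Arv}, \cite{PS}) gives $\Ric_g=\frac1{4N}\sum_{i<j}R_{ij}\cdot Q|_{\fr m_{ij}}$, where
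\begin{equation}\label{ric}
R_{ij}=2(n_i+n_j)+\sum_{k\ne i,j}n_k\,\frac{x_{ij}^2-(x_{ik}-x_{jk})^2}{x_{ik}x_{jk}} .
\end{equation}
The scalar curvature is $S/2N$, where $S=\sum_{i<j}n_in_jR_{ij}/x_{ij}$. Up to a constant factor, the $L^2$ inner product at $x$ is $\langle\eta,\eta'\rangle=\sum_{i<j}n_in_j\eta_{ij}\eta'_{ij}/x_{ij}^2$, and
\begin{equation}\label{grad}
dS(\eta)=-\langle R,\eta\rangle .
\end{equation}
An invariant Einstein metric on $M$ has $\lambda>0$. We call it {\it normalized} if $R=4x$, that is, if $\lambda=1/N$.

\subsection{K\"ahler--Einstein metrics}
Invariant complex structures correspond to orderings of the blocks (see \cite[Ch.~8]{Be}). After renumbering, we may work with the natural ordering. For a function $\eta$ on pairs and a triple $I=(i,j,k)$ with $i<j<k$, set
\[
(\delta\eta)_I=\eta_{ik}-\eta_{ij}-\eta_{jk}.
\]
We call $\eta$ {\it additive} if $\delta\eta=0$, and we call $\sigma=\delta x$ the {\it defect} of the metric $x$. The K\"ahler metrics are the additive ones. Put $t_i=n_1+\cdots+n_{i-1}+n_i/2$. For $i<j$, formula (\ref{ric}) can be rewritten as
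\begin{equation}\label{ric2}
\begin{split}
R_{ij}=4(t_j-t_i)&+\sum_{i<k<j}n_k\frac{\sigma_{ikj}(2x_{ij}-\sigma_{ikj})}{x_{ik}x_{jk}}\\
&-\sum_{k<i}n_k\frac{\sigma_{kij}(2x_{ij}+\sigma_{kij})}{x_{ik}x_{jk}}
-\sum_{k>j}n_k\frac{\sigma_{ijk}(2x_{ij}+\sigma_{ijk})}{x_{ik}x_{jk}} .
\end{split}
\end{equation}
So the only normalized additive Einstein metric is the K\"ahler--Einstein metric $x^0_{ij}=t_j-t_i$. Summing (\ref{ric2}) we obtain
\begin{equation}\label{scal}
S=4\sum_{i<j}n_in_j\frac{x^0_{ij}}{x_{ij}}-\sum_{i<j<k}n_in_jn_k\frac{\sigma_{ijk}^2}{x_{ij}x_{jk}x_{ik}} .
\end{equation}

\subsection{Root spheres}\label{spheres}
Let $M=SU(n)/T$. The orbit $SU(2)/U(1)$ tangent to $\fr m_{ij}$ is a component of the fixed point set of the kernel of the corresponding root, so it is totally geodesic. On this $\fr{su}(2)$ the Killing form of $\fr{su}(n)$ is $n/2$ times that of $\fr{su}(2)$. Hence the orbit has curvature $1/(nx_{ij})$. For a normalized Einstein metric,
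\begin{equation}\label{curv}
\text{the curvature of this sphere equals }\ \lambda/x_{ij}.
\end{equation}
If the $x_{ij}$ satisfy all triangle inequalities, then (\ref{ric}) gives $x_{ij}\ge1$, so the curvature is at most $\lambda$. This covers the explicit metrics mentioned in the Introduction.

\section{Two cones preserved by the Ricci flow}\label{section2}

Up to a linear change of time, the Ricci flow is $\dot x=-R(x)$. We use the standard fact that a smooth vector field preserves a closed convex set in forward time if it lies in the tangent cone at each boundary point (cf.\ \cite[\S4]{Ham}).

\subsection{Superadditive metrics}
We call $x$ {\it superadditive} if $\sigma_I\ge0$ for all $I$, and {\it strictly superadditive} if $\sigma_I>0$ for all $I$. Given four indices, labelled $1<2<3<4$ for brevity, we write
\[
a=x_{12},\quad b=x_{23},\quad c=x_{34},\quad e=x_{13},\quad f=x_{24},\quad h=x_{14},
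\]
\[
\al=\sigma_{123},\qquad \be=\sigma_{124},\qquad \be'=\sigma_{134},\qquad \al'=\sigma_{234}.
\]
Note that $\al+\be'=\al'+\be$. The {\it reflection} of the quadruple interchanges $a$ with $c$, $e$ with $f$, $\al$ with $\al'$, and $\be$ with $\be'$.

\begin{lemma}\label{identity}
For every metric $x$ and every triple $I=(i,j,k)$ we have
\begin{equation}\label{defect}
-(\delta R)_I=-V_I\sigma_I+\sum_{l\notin I}n_lE_{I,l},
\end{equation}
where
\[
V_I=n_k\frac{2x_{ij}+\sigma_I}{x_{jk}x_{ik}}+n_i\frac{2x_{jk}+\sigma_I}{x_{ij}x_{ik}}+n_j\frac{2x_{ik}-\sigma_I}{x_{ij}x_{jk}},
\]
and $E_{I,l}$ depends only on the quadruple $I\cup\{l\}$. Omitting $l$ from the notation, we have
\begin{align}
cfh\,E_{123}&=\be\big[2bf+(b+\al')(2a+\be)\big]+\al'(a+\be)(2c+\al')-\al f(2e-\al),\label{E1}\\
bce\,E_{124}&=\al\big[(2b+\al)(c+e)+2e\be'\big]+\be'(a+\al)(2c+\be')-\be e(2f+\be),\label{E2}
\end{align}
and $E_{234}$, $E_{134}$ are obtained from these by reflection.
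\end{lemma}

\begin{proof}
Apply $-\delta$ to (\ref{ric2}). The additive term disappears, and the terms whose summation index belongs to $I$ give $-V_I\sigma_I$. The other terms give
\begin{align*}
cfh\,E_{123}&=-c\be(2a+\be)-h\al'(2b+\al')+f\be'(2e+\be'),\\
bce\,E_{124}&=-c\al(2a+\al)+e\al'(2f-\al')-b\be'(2h-\be').
\end{align*}
Since $e+\be'=a+b+\al'+\be$, we have
\[
\be'(2e+\be')=\be(2a+\be)+\al'(2b+\al')+2(a\al'+b\be+\al'\be)-\al(2e-\al).
\]
Substituting this and using $f-c=b+\al'$ and $h-f=a+\be$, we get (\ref{E1}). Since $f+\be=b+c+\al+\be'$, we have
\[
\al'(2f-\al')=(\al+\be')(2b+2c+\al+\be')-\be(2f+\be).
\]
Substituting this and using $2h-\be'=2e+2c+\be'$ and $e=a+b+\al$, we get (\ref{E2}).
\end{proof}

\begin{prop}\label{super}
The Ricci flow preserves the cone of superadditive metrics. A superadditive Einstein metric is either a multiple of $x^0$ or strictly superadditive.
\end{prop}

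\begin{proof}
Let $x$ be superadditive with $\sigma_I=0$. By (\ref{E1}) and (\ref{E2}) every $E_{I,l}$ is nonnegative, so $\dot\sigma_I=-(\delta R)_I\ge0$. This proves the first claim. If $x$ is also Einstein, then $(\delta R)_I=0$, so every $E_{I,l}$ vanishes. By (\ref{E1}), (\ref{E2}) and $\al+\be'=\al'+\be$, all four defects of $I\cup\{l\}$ vanish. Any triple can be reached from $I$ by changing one index at a time, hence $\sigma=0$.
\end{proof}

\subsection{Euclidean metrics}
We call $x$ {\it Euclidean} if $x_{ij}=|U_i-U_j|^2$ for some points $U_1,\dots,U_s$ of a Euclidean space. By Schoenberg's criterion \cite{Sch}, this holds if and only if the quadratic form $q_x(v)=-\sum_{i<j}x_{ij}v_iv_j$ is positive semidefinite on the hyperplane $\sum v_i=0$. In that case $q_x(v)=|\sum v_iU_i|^2$, and the numbers $\sqrt{x_{ij}}$ satisfy the triangle inequalities. An additive metric is realized by points with mutually orthogonal increments $U_{i+1}-U_i$. So it is an interior point of the cone of Euclidean metrics.

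\begin{prop}\label{euclid}
The Ricci flow preserves the cone of Euclidean metrics.
\end{prop}

\begin{proof}
For $i\ne k$ let $F_{ik}=(U_i-U_k)/x_{ik}$, and let $P_{ik}$ be the orthogonal projection onto the line spanned by $U_i-U_k$. Put $F_{kk}=0$ and $P_{kk}=0$. For distinct $i,j,k$, with $a=x_{ik}$ and $b=x_{jk}$, the law of cosines gives
\begin{gather*}
4(U_i-U_j)\cdot(F_{ik}-F_{jk})=\frac{2x_{ij}(a+b)-2(a-b)^2}{ab},\\
2|P_{ik}-P_{jk}|^2=4-\frac{(a+b-x_{ij})^2}{ab},
\end{gather*}
where we use the Hilbert--Schmidt norm. The difference of these expressions is $(x_{ij}^2-(a-b)^2)/ab$. For $k\in\{i,j\}$ the left hand sides are $4$ and $2$. Therefore (\ref{ric}) becomes
\begin{equation}\label{gauss}
R_{ij}=\sum_{k=1}^sn_k\Big(4(U_i-U_j)\cdot(F_{ik}-F_{jk})-2|P_{ik}-P_{jk}|^2\Big).
\end{equation}
If $\sum v_i=0$ and $q_x(v)=0$, then $\sum v_iU_i=0$, and (\ref{gauss}) gives
\[
q_{-R}(v)=2\sum_kn_k\Big|\sum_iv_iP_{ik}\Big|^2\ge0.
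\]
Thus $q_{-R}$ is nonnegative on the kernel of $q_x$, which is the tangent cone condition.
\end{proof}

We denote by $\cal C$ the cone of metrics which are both superadditive and Euclidean.

\section{The linearized Einstein equation}\label{section3}

\subsection{A Schr\"odinger operator on triples}\label{operator}
Consider a quadruple on which $x$ is additive, so that $e=a+b$, $f=b+c$ and $h=a+b+c$. The linear parts of (\ref{E1}) and (\ref{E2}) in the defects, applied to an arbitrary function $w$ on triples, are
\begin{align*}
E^0_{123}(w)&=\frac{2b}{cf}(w_{124}-w_{123})+\frac{2a}{fh}(w_{234}-w_{123}),\\
E^0_{124}(w)&=\frac{2h}{ce}(w_{123}-w_{124})+\frac{2a}{be}(w_{134}-w_{124}).
\end{align*}
For $I=(i,j,k)$ put $\Pi_I=x_{ij}x_{jk}x_{ik}$. These formulas and their reflections say that
\begin{equation}\label{sym}
\frac{E^0_I(w)}{\Pi_I}=\sum_{I'}\kappa_{II'}(w_{I'}-w_I),
\end{equation}
where $I'$ runs over the triples of the quadruple, $\kappa$ is symmetric, and its nonzero entries are
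\[
\kappa_{123,124}=\kappa_{134,234}=\frac2{acef},\qquad
\kappa_{123,234}=\kappa_{124,134}=\frac2{befh}.
\]
We set $\cal Q(w)=\sum\kappa_{II'}(w_I-w_{I'})^2$, the sum being over these four pairs.

Let $R'$ be the derivative of $R$ at $x^0$. By Lemma \ref{identity},
\begin{equation}\label{inter}
\delta R'\eta=H\delta\eta,\qquad\text{where}\quad (Hw)_I=V_Iw_I-\sum_{l\notin I}n_lE^0_{I,l}(w)
\end{equation}
and all coefficients are evaluated at $x^0$. By (\ref{sym}), the operator $H$ is symmetric for the inner product $(w,w')=\sum_In_in_jn_k\,w_Iw'_I/\Pi_I$, and
\begin{equation}\label{form}
(Hw,w)=(Vw,w)+\sum_{i<j<k<l}n_in_jn_kn_l\,\cal Q(w).
\end{equation}
Let $\mu$ be the smallest eigenvalue of $H$. It is positive, since $V>0$.

\begin{lemma}\label{perron}
There is a function $\eta$ on pairs with $R'\eta=\mu\eta$, $\delta\eta\ge0$ and $\delta\eta\ne0$.
\end{lemma}

\begin{proof}
Replacing $w$ by $|w|$ does not increase (\ref{form}), so the $\mu$-eigenspace contains a nonzero nonnegative function. Hence the orthogonal projection
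\[
w_0=\lim_{t\to\infty}\exp(-t(H-\mu))1
\]
of the constant function $1$ onto this eigenspace is not zero. It is nonnegative, because the off-diagonal entries of $-H$ are nonnegative. By (\ref{inter}) the image of $\delta$ is $H$-invariant, and it contains $1=\delta(-1)$. So $w_0=\delta\eta_1$ for some $\eta_1$. Put $\eta=R'\eta_1/\mu$. Then $\delta\eta=w_0$, so $\eta-\eta_1$ is additive. By (\ref{ric2}), $R'$ vanishes on additive functions. Thus $R'\eta=R'\eta_1=\mu\eta$.
\end{proof}

\subsection{A test function}
We now replace the indices by real numbers and $x$ by the distance on $\bb R$. Let $\Omega=\{t_1<t_2<t_3\}\subset\bb R^3$. For a Lipschitz function $w$ with compact support in $\Omega$ we put
\[
\|w\|^2=\int_\Omega\frac{w^2}{\Pi},\qquad \cal E(w)=\int_{t_1<t_2<t_3<t_4}\cal Q(w).
\]
Both integrals are invariant under translations and dilations of $\bb R$. If $I$ lies in the support of $w$, then $\kappa_{II'}$ is large only when $I'$ is obtained by moving a point of $I$ through a small distance $u$. In that case $\kappa_{II'}=O(1/u)$ and $w_I-w_{I'}=O(u)$. Hence $\cal Q(w)$ is bounded. It is also continuous, and it is $O(t^{-2})$ when the fourth point $t$ tends to infinity. So $\cal E(w)$ is finite and is the limit of its Riemann sums.

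\begin{prop}\label{test}
There is a nonnegative Lipschitz function $w$, with compact support in $\Omega\cap(0,1)^3$, such that $\cal E(w)<2\|w\|^2$.
\end{prop}

\begin{proof}
For a triple with gaps $p=t_2-t_1$ and $q=t_3-t_2$, let
\[
\psi(p,q)=\sqrt p+\sqrt q-\sqrt{p+q},\qquad\text{so that}\quad 0<\psi^2\le\min(p,q).
\]
Then $\psi=\delta\eta$, where $\eta$ is minus the square root of the distance. For a pair at distance $d$, the linearization of (\ref{ric2}) in the direction $\eta$ is
\[
\rho(d)=\int_0^d\frac{2d\,\psi(u,d-u)}{u(d-u)}\,du-2\int_0^\infty\frac{2d\,\psi(u,d)}{u(u+d)}\,du .
\]
Elementary substitutions give
\[
\int_0^1\frac{\psi(u,1-u)}{u(1-u)}\,du=4\log2,\qquad
\int_0^\infty\frac{\psi(u,1)}{u(u+1)}\,du=\pi-2\log2 .
\]
Thus $\rho(d)=-\Lambda\sqrt d$, where $\Lambda=4\pi-16\log2<3/2$. By the definition of $E_{I,l}$ it follows that
\begin{equation}\label{ground}
-\int_{\bb R}E^0_{I,t}(\psi)\,dt=(\delta\rho)_I=\Lambda\psi_I .
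\end{equation}

We cut off $\psi$ by means of the ground state representation (cf.\ \cite{FLS}). Let $\chi$ be Lipschitz with compact support in $\Omega$. We have
\[
(\chi_I\psi_I-\chi_{I'}\psi_{I'})^2=\psi_I\psi_{I'}(\chi_I-\chi_{I'})^2+(\psi_I-\psi_{I'})(\chi_I^2\psi_I-\chi_{I'}^2\psi_{I'}).
\]
Each function $\kappa_{II'}(\psi_I-\psi_{I'})\chi_I^2\psi_I$ is integrable, for the reasons given before the proposition. So (\ref{sym}) and (\ref{ground}) give
\begin{equation}\label{gsr}
\cal E(\chi\psi)=\Lambda\|\chi\psi\|^2+\cal R,\qquad
\cal R=\int\sum\kappa_{II'}\psi_I\psi_{I'}(\chi_I-\chi_{I'})^2 .
\end{equation}
Let $\phi(u)=\min(1,\max(0,2-|u|))$. For $L\ge2$ put $P=L\exp(2L)$ and
\[
\chi=\phi\Big(\frac{\log p}L\Big)\,\phi\Big(\frac{\log q}L\Big)\,\phi\Big(\frac{t_2}P\Big).
\]
Integrating over the region where $\chi=1$ and $1/2\le p/q\le2$, we see that $\|\chi\psi\|^2\ge c_0PL$ for an absolute constant $c_0>0$. We claim that $\cal R=o(PL)$ as $L\to\infty$.

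Describe a quadruple by $t_2$, its length $h$, and its shape, which is a point of the simplex $a+b+c=1$. Since $\kappa_{II'}\psi_I\psi_{I'}$ is homogeneous of degree $-3$, we may evaluate it on the shape and integrate against $dt_2\,d(\log h)\,da\,db$. For a fixed shape, the set of $(t_2,\log h)$ on which $\chi_I$ or $\chi_{I'}$ is nonzero has measure at most $32PL$. On this set we have the following bounds, in which the letters refer to the shape.

(i) For the pair $123,124$ we have $|\chi_I-\chi_{I'}|\le\min(1,L^{-1}\log(f/b))$. The square of this bound is at most $\min(1,c/b)\le2c/f$. Also $\psi_I\psi_{I'}\le\min(a,f)\le2af$. So the integrand is at most $8/ef$. The pair $134,234$ is the reflection of this one.

(ii) For the pair $124,134$ put $\ell=\log(e/a)+\log(f/c)$. The two middle points are at distance at most $\exp(2L)\max(b/e,b/f)\le\exp(2L)\,\ell$. Hence $|\chi_I-\chi_{I'}|\le\min(1,2\ell/L)$. The square of this bound is at most $2b/e+2b/f\le4b/ef$. Also $\psi_I\psi_{I'}\le\sqrt{2af\cdot2ce}\le2ef$. So the integrand is at most $16/ef$.

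(iii) For the pair $123,234$ the middle points are at distance at most $\exp(2L)$. Hence $|\chi_I-\chi_{I'}|\le L^{-1}(1+|\log(a/b)|+|\log(b/c)|)$. Also $\psi_I\psi_{I'}\le b$ and $|\chi_I-\chi_{I'}|\le1$. So the integrand is at most $2/ef$.

In each case the bound on $|\chi_I-\chi_{I'}|$ tends to zero for a fixed shape. The function $1/ef=1/((a+b)(b+c))$ is integrable on the simplex, so the claim follows by dominated convergence. By (\ref{gsr}), $w=\chi\psi$ satisfies $\cal E(w)<2\|w\|^2$ for large $L$. An affine change of variable moves its support into $(0,1)^3$.
\end{proof}

We fix this function $w$ for the rest of the paper.

\begin{prop}\label{unstable}
There is $\ep_0\in(0,1/3)$ such that $\mu<4$ whenever $n_i\le\ep_0N$ for all $i$.
\end{prop}

\begin{proof}
The numbers $t_i/N$ are the midpoints of a partition of $[0,1]$ into intervals of lengths $n_i/N$. Put $w_{ijk}=w(t_i/N,t_j/N,t_k/N)$. Then $(w,w)$ is a Riemann sum for $\|w\|^2$, and the last term of (\ref{form}) is a Riemann sum for the part of $\cal E(w)$ which comes from $[0,1]^4$. On the support of $w$ we have $V_I=O(\max_in_i/N)$. Hence $(Hw,w)<4(w,w)$ as soon as the mesh $\max_in_i/N$ is small enough.
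\end{proof}

\section{Proof of Theorem A}\label{section4}

The following criterion holds for arbitrary block sizes.

\begin{theorem}\label{minimax}
If $\mu<4$, then $\cal C$ contains a strictly superadditive Einstein metric $x$ which has the same volume as $x^0$ and satisfies $S(x)>S(x^0)$.
\end{theorem}

\begin{proof}
Let $\cal M_1$ be the set of invariant metrics with the volume of $x^0$. In the coordinates $\log x_{ij}$ it is an affine hyperplane, and the $L^2$ metric on it is flat and complete. Let $Y=\bb R^{s-1}/\bb R(1,\dots,1)$, and define
\[
\pi:\cal M_1\to Y,\qquad \pi(x)=(\log x_{12},\log x_{23},\dots,\log x_{s-1,s}).
\]
For $\xi\in Y$ let $\Gamma_0(\xi)$ be the unique additive metric in $\pi^{-1}(\xi)$. By (\ref{scal}) and the inequality of the arithmetic and geometric means, $S\circ\Gamma_0$ has a strict global minimum at $\xi_0=\pi(x^0)$. It tends to $+\infty$ at infinity, because along a divergent sequence in $\cal M_1$ the smallest $x_{ij}$ tends to zero.

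\smallskip
{\it Step 1. There is a continuous map $\Gamma:Y\to\cal C\cap\cal M_1$, equal to $\Gamma_0$ outside a compact set, with $\pi\circ\Gamma=\mathrm{id}$ and $S\circ\Gamma>S(x^0)$.}

By (\ref{grad}), $x^0$ is a critical point of $S+4\sum_{i<j} n_in_j\log x_{ij}$, and the Hessian there is given by the symmetric operator $4-R'$. Let $\eta$ be as in Lemma \ref{perron}, and let $W$ be the span of $\eta$ and the additive functions. On $W$ this operator has the positive eigenvalues $4$ and $4-\mu$. Hence $x^0$ is a strict local minimum of $S$ on $W\cap\cal M_1$.

Subtract an additive function from $\eta$ to obtain $\tilde\eta\in W$ with $\tilde\eta_{i,i+1}=0$ for all $i$. Let $\zeta\ge0$ be a continuous function on $Y$ with $\zeta(\xi_0)>0$, and let $\Gamma(\xi)$ be the multiple of $\Gamma_0(\xi)+\zeta(\xi)\tilde\eta$ which lies in $\cal M_1$. This metric is superadditive and different from $x^0$. Choose $\zeta$ small and supported near $\xi_0$. Then on the support of $\zeta$ the metric $\Gamma(\xi)$ is close to $x^0$, so it is Euclidean and $S(\Gamma(\xi))>S(x^0)$.

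\smallskip
{\it Step 2. The function $S$ is bounded above on $\cal C\cap\pi^{-1}(0)$.}

Rescale a metric of this set so that $x_{i,i+1}=1$ for all $i$. Then all $x_{ij}\ge1$. If $S>0$, then (\ref{scal}) gives
\[
(x_{i,j+1}-x_{ij}-1)^2\le C\,x_{ij}\,x_{i,j+1},
\]
with $C$ depending only on $M$. By induction on $j-i$, all $x_{ij}$ are bounded. So the metrics in $\cal C\cap\pi^{-1}(0)$ with $S>0$ lie in a compact subset of $\cal M_1$. Let $S_1$ be an upper bound for $S$ on $\cal C\cap\pi^{-1}(0)$.

\smallskip
{\it Step 3. Conclusion.}

The gradient of $S|_{\cal M_1}$ is $X=-R+(S/\sum_{i<j} n_in_j)\,x$. Choose a smooth function $\vartheta:\bb R\to[0,1]$ which equals $1$ on $(-\infty,S_1]$ and $0$ on $[S_1+1,\infty)$. The bounded vector field $\vartheta(S)X/\sqrt{1+|X|^2}$ has a complete flow $\Phi_t$, along which $S$ does not decrease. Its nonconstant orbits are rescaled and reparametrized Ricci flows. By Propositions \ref{super} and \ref{euclid}, $\Phi_t$ preserves $\cal C\cap\cal M_1$ for $t\ge0$.

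The map $\pi\circ\Phi_t\circ\Gamma:Y\to Y$ is the identity outside a compact set, so it is surjective. Therefore the sets $\{\xi:S(\Phi_t\Gamma(\xi))\le S_1\}$, $t\ge0$, are nonempty. They are compact and nested, so they have a common point $\xi$. Along the forward orbit of $\Gamma(\xi)$ we have
\[
0<S(x^0)<S(\Gamma(\xi))\le S\le S_1,
\]
and hence $|X|\to0$ along a sequence of times.

We now apply the Palais--Smale condition \cite[Theorem A]{BWZ}: on a compact homogeneous space with finite fundamental group, a sequence of invariant metrics of fixed volume has a convergent subsequence if its scalar curvatures stay in a compact subset of $(0,\infty)$ and its gradients tend to zero. We obtain an Einstein metric $x\in\cal C\cap\cal M_1$ with $S(x)>S(x^0)$. By Proposition \ref{super} it is strictly superadditive.
\end{proof}

\begin{proof}[Proof of Theorem A]
The hypothesis does not depend on the ordering of the blocks. So Proposition \ref{unstable} and Theorem \ref{minimax} give, for each ordering, an Einstein metric with the stated inequalities and scalar curvature. Suppose that it were K\"ahler for some complex structure. The K\"ahler form would be harmonic, hence $G$-invariant. Then one of $x_{ij},x_{jk},x_{ik}$ would be the sum of the other two, which strict superadditivity excludes.

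The metric determines which of any three blocks lies between the other two. So it determines the ordering up to reversal, and we obtain $s!/2$ different normalized Einstein metrics. Now let the $n_i$ be distinct. A homothety between two normalized Einstein metrics is an isometry. By a theorem of Onishchik \cite{On}, the identity component of the isometry group of any invariant metric on a flag manifold of $SU(N)$ is $PSU(N)$. So, up to a translation, an isometry between two invariant metrics is induced by an automorphism of $G$ which preserves $K$. Such an automorphism permutes the $\fr m_{ij}$ through a permutation of blocks of equal size. In our case this permutation is trivial, so the two metrics coincide.
\end{proof}

\section{Proof of Theorem B}\label{section5}

In this section $M=SU(n)/T$, so all $n_i=1$ and $x^0_{ij}=j-i$. We call $x$ {\it admissible} if it is a normalized, strictly superadditive Einstein metric in $\cal C$. For such a metric, $x_{ki}$ increases as $i$ moves away from $k$ in either direction.

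\begin{prop}\label{short}
There is an integer $\nu\ge2$ with the following property. Let $x$ be an admissible metric on $SU(n)/T$, for any $n$, and let the pair $i_0<j_0$ minimize $x_{ij}/(j-i)^{1+1/\nu}$. Then $j_0-i_0<\nu^3$.
\end{prop}

Suppose that this is false. For each $\nu$ put $\gamma=1/\nu$, and choose an admissible metric with a minimizing pair of length $D_1=j_0-i_0\ge\nu^3$. We reach a contradiction in three steps. All limits are taken as $\nu\to\infty$.

\subsection{An interval on which the metric is almost K\"ahler}
Let $D$ be the largest multiple of $3$ with $\nu^2D\le D_1$. Then $D\to\infty$ and $\nu^2D/D_1\to1$. Write $x=\theta Dy$, where the number $\theta>0$ is chosen so that $y_{i_0j_0}=(D_1/D)^{1+\gamma}$. By minimality,
\begin{equation}\label{lower}
y_{ij}\ge\Big(\frac{j-i}D\Big)^{1+\gamma}\qquad\text{for all }\ i<j .
\end{equation}
Since $R$ is scale invariant, the Einstein equation reads
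\begin{equation}\label{ein}
R(y)=4\theta Dy .
\end{equation}
From now on $\sigma$, $V$ and $E$ refer to $y$.

Consider $\nu^2$ consecutive intervals $J=[m,m+D]$ inside $[i_0,j_0]$, and put $y_J=y_{m,m+D}$. We have $y_J\ge1$. Since $\nu^{2/\nu}\to1$, superadditivity gives
\begin{equation}\label{sum1}
\sum_J(y_J-1)\le y_{i_0j_0}-\nu^2=o(\nu^2).
\end{equation}
To control the indices outside $J$ we introduce
\[
\omega(J)=\sum_{k\notin J}\big|y_{k,m+D/3}^{-1/2}-y_{k,m+2D/3}^{-1/2}\big| .
\]
By (\ref{lower}), the values of $y$ which occur here are at least $1/9$. By monotonicity, each index $k$ therefore contributes at most $6$ to $\sum_J\omega(J)$. If $k$ is at distance $d>D_1$ from $[i_0,j_0]$, then by the triangle inequality for $\sqrt y$ its contribution is at most
\[
\big|y_{ki_0}^{-1/2}-y_{kj_0}^{-1/2}\big|\le\sqrt{y_{i_0j_0}}\,(D/d)^{1+\gamma}.
\]
The sum of the right hand side over $d>D_1$ is at most $\nu D_1/\sqrt{y_{i_0j_0}}\le D_1$. Hence, for large $\nu$,
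\begin{equation}\label{sum2}
\sum_J\omega(J)\le6(3D_1+1)+2D_1\le30\nu^2D .
\end{equation}
By (\ref{sum1}) and (\ref{sum2}) we can choose $J$ with
\begin{equation}\label{good}
y_J=1+o(1),\qquad\omega(J)\le90D .
\end{equation}
We shift the indices so that $J=[0,D]$. For $0\le i<j\le D$ we have $y_{ij}\le y_J-y_{0i}-y_{jD}$. Together with (\ref{lower}) this shows that
\begin{equation}\label{uniform}
y_{ij}=\frac{j-i}D+o(1)\qquad\text{uniformly for }\ 0\le i<j\le D .
\end{equation}
We also record a consequence of monotonicity. For $k\in J$ and $d\ge1$,
\begin{equation}\label{tv}
\sum_i|y_{i+d,k}-y_{ik}|\le2d\,y_J\le4d,
\end{equation}
where the sum is over those $i$ for which $[i,i+d]\subset J$ does not contain $k$.

\subsection{A lower bound for $\theta$}

\begin{lemma}\label{low}
We have $\liminf\theta\ge1$.
\end{lemma}

\begin{proof}
Dropping the first sum in (\ref{ric2}), we obtain from (\ref{ein}) that
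\begin{equation}\label{drop}
4\theta Dy_{ij}\ge4(j-i)-\sum_{k\notin[i,j]}B_{ijk},\qquad
B_{ijk}=\frac{(y_{jk}-y_{ik})^2-y_{ij}^2}{y_{ik}y_{jk}} .
\end{equation}
Fix $0<\ep<1/20$. We sum (\ref{drop}) over the set $\cal P$ of pairs with $D/3\le i<j\le2D/3$ and $j-i\le\ep D$.

First let $0\le k<i$. Then
\[
B_{ijk}\le\frac{2\sigma_{kij}}{y_{ki}}\le\frac{2(y_{kj}-y_{ij})}{y_{ki}} .
\]
Fix $\tau\in(0,1)$. By the first bound and (\ref{uniform}), the terms with $i-k>\tau D$ add up to $o(D^3)$. By the second bound, (\ref{lower}) and (\ref{tv}), the terms with $i-k=d$ add up to at most $8D^2(D/d)^{\gamma}\le8D^2\sqrt{D/d}$. The sum of this over $d\le\tau D$ is at most $16\sqrt\tau D^3$. Since $\tau$ is arbitrary, the indices $0\le k<i$ contribute $o(D^3)$. The same holds for $j<k\le D$.

Now let $k\notin J$. Then $y_{ij}\le2\ep<1/9\le\min(y_{ik},y_{jk})$, and $|\sqrt{y_{ik}}-\sqrt{y_{jk}}|\le\sqrt{y_{ij}}$. In particular $\sqrt{y_{ik}/y_{jk}}$ lies between $1/2$ and $2$. Hence
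\[
B_{ijk}\le\frac{(\sqrt{y_{ik}}+\sqrt{y_{jk}})^2}{\sqrt{y_{ik}y_{jk}}}\,\sqrt{y_{ij}}\;\big|y_{ik}^{-1/2}-y_{jk}^{-1/2}\big|
\le7\sqrt\ep\,\big|y_{ik}^{-1/2}-y_{jk}^{-1/2}\big| .
\]
Each unit step of $[D/3,2D/3]$ lies in at most $(\ep D)^2$ intervals $[i,j]$ with $(i,j)\in\cal P$. By monotonicity and (\ref{good}), the indices $k\notin J$ contribute at most $630\,\ep^{5/2}D^3$.

Finally, $\sum_{\cal P}(j-i)\ge\ep^2D^3/10$ for large $\nu$, and $\sum_{\cal P}Dy_{ij}=\sum_{\cal P}(j-i)+o(D^3)$ by (\ref{uniform}). Thus $\liminf\theta\ge1-C\sqrt\ep$ for an absolute constant $C$, and we let $\ep\to0$.
\end{proof}

\subsection{An upper bound for $\theta$}
Here we use that the defect is strictly positive. No lower bound on its size is needed.

\begin{lemma}\label{up}
We have $\limsup\theta\le1/2$.
\end{lemma}

\begin{proof}
Let $w$ be the function of Proposition \ref{test}, and let $v=w/\sqrt\Pi$ on $\Omega$. This function is again Lipschitz. For a triple of indices put $v_I=v(I/D)$. By (\ref{defect}) and (\ref{ein}) we have $4\theta D\sigma_I=V_I\sigma_I-\sum_lE_{I,l}$. We multiply by $v_I^2/\sigma_I$ and sum over $I$:
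\begin{equation}\label{picone}
4\theta D\sum_Iv_I^2=\sum_IV_Iv_I^2+\sum_{\text{quadruples}}\Theta,\qquad
\Theta=-\sum_{I}v_I^2\,\frac{E_I}{\sigma_I},
\end{equation}
where the last sum is over the four triples of the given quadruple. We have $\sum v_I^2=D^3(\|w\|^2+o(1))$, and $\sum V_Iv_I^2=O(D^3)$ by (\ref{uniform}).

We compare $\Theta$ with the value of $\cal Q(w)$ at the quadruple divided by $D$. Choose $\tau_0>0$ so that, on the support of $w$, both gaps and the distances to $0$ and $1$ are at least $2\tau_0$. Fix a small $\tau<\tau_0$. Below, $C$ denotes constants which depend only on $w$. Only the quadruples $I\cup\{l\}$ with $v_I\ne0$ matter, and they are of three kinds.

\smallskip
{\it Case 1: $l\notin J$.} By reflection we may assume that $I=123$. The other three triples have $v=0$, and (\ref{E1}) gives $\Theta\le2v_I^2\,e/ch$. If $e,c,h$ are replaced by the corresponding values of $(j-i)/D$, then by (\ref{sym}) this bound becomes exactly $\cal Q(w)$. We apply (\ref{uniform}) to $e$ and (\ref{lower}) to $c$ and $h$. This gives $\Theta\le(1+o(1))\cal Q(w)$, uniformly.

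\smallskip
{\it Case 2: $l\in J$, and all three gaps between the indices exceed $\tau D$.} Formulas (\ref{E1}) and (\ref{E2}) have the form $E_I=\sum_{I'\ne I}A_{II'}\sigma_{I'}-A_I\sigma_I$, with $A_{II'}\ge0$. By (\ref{uniform}) and (\ref{sym}) we have, uniformly,
\[
A_{II'}=\frac{\kappa_{II'}}{\Pi_I}+o(1),\qquad A_I=\sum_{I'}\frac{\kappa_{II'}}{\Pi_I}+o(1),
\]
where $\kappa$ and $\Pi$ are evaluated at the quadruple divided by $D$. Moreover,
\begin{align*}
A_{II'}v_I^2\frac{\sigma_{I'}}{\sigma_I}+A_{I'I}v_{I'}^2\frac{\sigma_I}{\sigma_{I'}}
&\ge2\sqrt{A_{II'}A_{I'I}}\;v_Iv_{I'}\\
&=2\kappa_{II'}\,w(I/D)\,w(I'/D)+o(1).
\end{align*}
Hence $\Theta\le\cal Q(w)+o(1)$, uniformly.

\smallskip
{\it Case 3: the quadruple contains indices $i$ and $i+d$ with $d\le\tau D$.} The other two gaps are then at least $\tau_0D$. Put $u=y_{i,i+d}$, and let $\Delta$ be the sum of $|y_{i+d,k}-y_{ik}|$ over the two remaining indices $k$. Then $u\le\Delta\le2\tau+o(1)$. The other five values of $y$ on the quadruple lie between $\tau_0/2$ and $2$. The function $v$ can be nonzero only on the two triples $I,I'$ which contain exactly one of $i$ and $i+d$, and $|\sigma_I-\sigma_{I'}|\le\Delta$.

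Dropping nonnegative terms in (\ref{E1}) and (\ref{E2}), and using $e\le h$, we get
\begin{align*}
cE_{123}&\ge\frac bf\,\be\Big(2-\frac\be h\Big)-\al\Big(2-\frac\al h\Big),\\
cE_{124}&\ge\al\Big(2+\frac\al b\Big)-\be\Big(\frac{2f}b+\frac\be b\Big),\\
bE_{124}&\ge\Big(1-\frac be\Big)\be'\Big(2+\frac{\be'}c\Big)-\be\Big(\frac{2f}c+\frac\be c\Big).
\end{align*}
If $u$ is the length $c$, we use the first two inequalities and $f-b\le\Delta$. If $u$ is $a$, we use their reflections. If $u$ is $b$, we use the third inequality with $f-c\le\Delta$, and its reflection. In each case the quadratic terms are handled by $|\sigma_I^2-\sigma_{I'}^2|\le\Delta(\sigma_I+\sigma_{I'})$, and we obtain
\[
uE_I\ge(2-C\Delta)\sigma_{I'}-(2+C\Delta)\sigma_I,
\]
together with the same inequality with $I$ and $I'$ interchanged. For small $\tau$ we have $C\Delta\le2$, and so
\begin{align*}
u\Theta&\le(2+C\Delta)(v_I^2+v_{I'}^2)-2(2-C\Delta)v_Iv_{I'}\\
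&=2(v_I-v_{I'})^2+C\Delta(v_I+v_{I'})^2 .
\end{align*}
Thus $u\Theta\le C((d/D)^2+\Delta)$. For a given $d$ there are $O(D^3)$ such quadruples, and by (\ref{tv}) the sum of $\Delta$ over them is $O(dD^2)$. By (\ref{lower}), the sum of $\Theta$ over them is at most $CD^3(D/d)^\gamma\le CD^3\sqrt{D/d}$. So the total contribution of Case 3 is at most $C\sqrt\tau D^4$.

\smallskip
We divide (\ref{picone}) by $D^4$ and let $\nu\to\infty$. Since $\cal Q(w)\ge0$, Cases 1 and 2 are bounded by a Riemann sum for $\cal E(w)$, up to $o(1)$. Hence
\[
4\|w\|^2\limsup\theta\le\cal E(w)+C\sqrt\tau .
\]
We let $\tau\to0$ and use $\cal E(w)<2\|w\|^2$.
\end{proof}

Lemmas \ref{low} and \ref{up} contradict each other. This proves Proposition \ref{short}.

\subsection{End of the proof}
Let $\nu$ be as in Proposition \ref{short}, and put $\gamma=1/\nu\le1/2$. For $n\ge1/\ep_0$, Proposition \ref{unstable} and Theorem \ref{minimax} give, after rescaling, an admissible metric $x$ on $SU(n)/T$. Let $m_0$ be the minimum of $x_{ij}/(j-i)^{1+\gamma}$, attained at $(i_0,j_0)$. Since $R=4x$, formula (\ref{scal}) gives
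\[
\binom n2=\frac S4\le\sum_{i<j}\frac{j-i}{x_{ij}}\le\frac n{m_0}\sum_{d=1}^{n}d^{-\gamma}\le\frac{2n^{2-\gamma}}{m_0} .
\]
Thus $m_0\le6n^{-\gamma}$. By Proposition \ref{short},
\[
x_{i_0j_0}=m_0(j_0-i_0)^{1+\gamma}\le6\nu^6n^{-\gamma}.
\]
Let $g_n$ be the multiple of $x$ with $\Ric_{g_n}=g_n$. By (\ref{curv}), the root sphere tangent to $\fr m_{i_0j_0}$ has curvature at least $cn^\gamma$, where $c=1/(6\nu^6)$. Its great circles are closed geodesics of $g_n$, so the injectivity radius is at most $\pi(cn^\gamma)^{-1/2}$. This proves Theorem B. \qed

\begin{remark}\label{wigner}
Let $u_1<\cdots<u_n$ be the zeros of the $n$-th Hermite polynomial. They satisfy Stieltjes' relations $\sum_{k\ne i}(u_i-u_k)^{-1}=u_i$. The metric $x_{ij}=(u_i-u_j)^2$ is the one induced on an adjoint orbit in $\fr{su}(n)$. It lies in $\cal C$, and (\ref{gauss}) gives
\[
R_{ij}=4x_{ij}-4 .
\]
For most pairs $x_{ij}$ has order $n$, so the Einstein equation holds there up to a small relative error, while $\min_ix_{i,i+1}$ has order $1/n$. This suggests that, away from the pairs with $j-i$ small, the metrics $g_n$ are asymptotic to multiples of these orbit metrics, whose parameters $u_i$ follow the semicircle law. It also suggests that Theorem B holds with $\gamma=1$. We have not proved either statement.
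\end{remark}

\end{document}
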